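\documentclass[12pt,headings=small]{scrartcl}
\usepackage[a4paper,left=2.8cm,right=2.8cm]{geometry}
\setkomafont{sectioning}{\rmfamily\bfseries}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\disc}{\mathrm{disc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

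\begin{document}

\title{\begin{large}Hecke eigensystems of inner forms in all weights\end{large}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a reductive group over a number field, a prime $p$ and a level away from $p$. We show
that weak equivalence of cohomological automorphic representations of this group and of an
inner form, and every congruence between them modulo a power of $p$, is decided at a finite
set of places that depends neither on the weight nor on the level at $p$. If the group is
compact at the archimedean places, we show that its $p$-adic Hecke eigensystems over a fixed
coefficient field form a compact space whose Hausdorff dimension is at most the dimension of
a Borel subgroup. This is the value predicted by Galois deformation theory. Each of these
eigensystems, including the endoscopic and CAP ones, lifts $p$-adically to the quasi-split
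inner form. No Galois representations are used, and all Dynkin types are allowed.
\end{abstract}

\noindent
\textit{Introduction}.
Let $G$ be a reductive group that is compact at the archimedean places. R\"osner and
Weissauer \cite{RW} lift the algebraic modular forms of general type on $G$ to the
quasi-split inner form. They work at a fixed weight and level, where only finitely many
representations occur and finitely many places separate them. One purpose of such liftings is
to attach Galois representations, which are conjectured to exist for every $G$
\cite{Gross,BG}. These would control all weights at once. Fix a prime $p$ and the level away
from $p$. The Hecke eigensystems of all weights and all levels at $p$ would then be points of
a Galois deformation space. Such a space has finite embedding dimension, its expected
dimension is that of a Borel subgroup $B$, and it depends only on the $L$-group. In this paper
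we prove statements of these three kinds directly. They apply in particular to groups of type
$F_4$ and $E_8$, for which no general construction of Galois representations is known.

\medskip\noindent
The first result needs no hypothesis at the archimedean places. For an arbitrary reductive
group $G$ and an inner form $G'$, possibly $G$ itself, we find in thm.~\ref{finite} finitely
many Hecke operators $t_1,\dots,t_k$ such that
\[
\sup_t |x(t)-y(t)|_p=\max_i |x(t_i)-y(t_i)|_p
\]
holds for all $p$-adic eigensystems $x$ of $G$ and $y$ of $G'$. Here $t$ runs over all
integral unramified Hecke operators. So being a weak lift is a finite condition, uniformly in
the weight. It also follows that, in a fixed weight and with arbitrary ramification at $p$,
only finitely many eigensystems have a Hecke field of given degree; see cor.~\ref{shaf}.

\medskip\noindent
The second result, thm.~\ref{dim}, concerns algebraic modular forms. Their $p$-adic
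eigensystems with values in a fixed $p$-adic field form a compact metric space, and we show
that its Hausdorff dimension is at most $\dim B$. Over $\Q$ the bound is $28$ for $F_4$ and
$128$ for $E_8$. The third result, thm.~\ref{lift}, shows that each of these eigensystems is a
point of the completed Hecke algebra of cusp forms on the quasi-split inner form, and on many
other inner forms.

\medskip\noindent
Where Galois representations exist, the first result is a form of Faltings' lemma
\cite[Satz~5]{Faltings}. Without them, Ash and Stevens \cite{AS} proved that there are only
finitely many eigensystems modulo $p$. We know of no earlier statement in characteristic zero,
even for $\mathrm{Gl}(2)$ over a number field that is neither totally real nor CM. Our proof
rests on the finite generation of completed homology \cite{CE}. Finiteness theorems for fields
of rationality on general linear and classical groups are due to Shin and Templier \cite{ShT}.

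The value $\dim B$ goes back to Mazur \cite{Mazur} on the Galois side, and to Calegari and
Emerton \cite{CE,Emerton} for Hecke algebras; see also \cite{GN}. Lower bounds come from the
infinite fern \cite{GM,Ch11}. Upper bounds are statements of Leopoldt type, and those known to
us use Galois representations and the Taylor-Wiles method \cite{Boeckle,NT}. We use auxiliary
polynomials instead, in the manner of transcendence theory and of Bombieri and Pila \cite{BP}.

The third result is the closest to earlier work. For quaternion algebras it goes back to Serre
\cite{Serre}; see also \cite{Ch05,Howe}. The congruences in its proof are those of Scholze
\cite[\S7]{Scholze} and of Fintzen and Shin \cite{FS}, compare \cite{EP}, and the types are
taken from Beuzart-Plessis' appendix to \cite{FS}. We add a construction that makes these
types stable without destroying positivity.

\medskip\noindent
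Our results fall short of the conjectures in several respects. We do not construct Galois
representations. We do not show that the completed Hecke algebra is noetherian, and
thm.~\ref{dim} bounds the space of eigensystems rather than the Krull dimension of that ring.
We do not prove the matching lower bound. The operators $t_i$ are not effective. Finally, the
lifting of thm.~\ref{lift} is $p$-adic. It does not produce a classical weak lift of an
endoscopic form.

\tableofcontents

\section{Assumptions on \texorpdfstring{$G$}{G}}

Let $G$ be a connected reductive group over a number field. By restriction of scalars we may
assume that this field is $\Q$. From section~\ref{s:amf} onward $G(\R)$ will be compact. No
other assumption is made.

Fix a prime $p$ and an isomorphism $\C\cong\Qpb$. Let $S$ be a finite set of primes containing
$p$. A \textit{tame level} is a compact open subgroup $K^p=\prod_{v\neq p}K_v$ of
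$G(\A_\fin^p)$ such that $K_v$ is hyperspecial in $G_v=G(\Q_v)$ for $v\notin S$. We fix one and
put
\[
\cH=\bigotimes_{v\notin S}\Z[K_v\backslash G_v/K_v]\ .
\]
This ring is commutative. An \textit{eigensystem} is a ring homomorphism from $\cH$ to
$\C\cong\Qpb$. We also fix an open pro-$p$ subgroup $K_p$ of $G_p$, so small that $K=K^pK_p$ is
neat. Throughout, $E$ is a finite extension of $\Q_p$ with integers $\cO$, uniformizer
$\varpi$ and a residue field with $q$ elements. We normalize $\val(\varpi)=1$.

\bigskip\noindent
\textit{Cohomological eigensystems}.
Let $K_\infty$ be a maximal compact subgroup of $G(\R)$, and let $A_G$ be the maximal split
torus in the center of $G$. Put $X_G=G(\R)/K_\infty^0A_G(\R)^0$ and
\[
S_K(G)=G(\Q)\backslash\bigl(X_G\times G(\A_\fin)\bigr)/K\ .
\]
Let $V_\lambda$ be the irreducible algebraic representation of $G_\C$ with highest weight
$\lambda$. An eigensystem is \textit{cohomological of weight $\lambda$} if it occurs in
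$H^\bullet(S_{K^pU}(G),V_\lambda)$ for some open subgroup $U\subseteq K_p$.

An irreducible automorphic representation $\pi$ with a nonzero $K^p$-fixed vector has an
eigensystem $x_\pi$, which determines $\pi_v$ for $v\notin S$. We call $\pi$ cohomological if
$x_\pi$ is. This includes every cuspidal $\pi$ whose archimedean component is cohomological
\cite{Borel}, and every $\pi$ if $G(\R)$ is compact.

\bigskip\noindent
\textit{Inner forms}.
When an inner form $G'$ of $G$ is considered, we take $S$ so large that the inner twist
identifies $G_v$ with $G'_v$ for $v\notin S$. Tame levels of $G'$ are chosen with $K'_v=K_v$ at
these places. Then $G$ and $G'$ have the same Hecke algebra $\cH$.

\section{Completed homology}\label{s:homology}

Put $Y=X_G\times G(\A_\fin)/K^p$, with the discrete topology on the second factor. Since $K$ is
neat, the group $\Delta=G(\Q)\times K_p$ acts freely and properly discontinuously on $Y$, with
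quotient $S_K(G)$. So the singular chains $C(Y)$ form a complex of free $\Z[\Delta]$-modules.
A double coset $\bigsqcup_i g_iK^p$ acts on $C(Y)$ by sending a simplex $(\sigma,gK^p)$ to
$\sum_i(\sigma,gg_iK^p)$. This defines an action of $\cH$ by chain maps that commute with
$\Delta$. For a $\Delta$-module $V$, the complex $\Hom_\Delta(C(Y),V)$ computes
$H^\bullet(S_K(G),V)$ with its Hecke action.

By \cite{BS}, $S_K(G)$ has the homotopy type of a finite CW-complex. Hence $C(Y)$ is homotopy
equivalent to a bounded complex $F$ of finitely generated free $\Z[\Delta]$-modules.

The Iwasawa algebra $\Lambda=\Z_p[[K_p]]$ is local and noetherian \cite{Lazard}. Using the
projection $\Delta\to K_p$, define
\[
C=\Lambda\otimes_{\Z[\Delta]}C(Y)\ ,\qquad M=\bigoplus_i H_i(C)\ .
\]
Then $M$ is a finitely generated $\Lambda$-module on which $\cH$ acts by
$\Lambda$-endomorphisms. It is the completed homology of \cite{CE}.

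\bigskip\noindent
\textit{Support}.
More generally, let $N$ be a finitely generated module over the Iwasawa algebra of a $p$-adic
analytic pro-$p$ group. Let a commutative ring $R$ act on $N$ by module endomorphisms. For a
homomorphism $x:R\to\cO$, let $N_x$ be the largest $\cO$-torsion free quotient of
$N\otimes_{\Z_p}\cO$ on which $R$ acts through $x$. We say that $x$ is in the \textit{support}
of $N$ if $N_x\neq0$. This condition does not change when $E$ is enlarged. In that case
Nakayama's lemma gives
\begin{equation}\label{nak}
N_x\neq\varpi N_x\ .
\end{equation}
Being compact and torsion free, $N_x$ is isomorphic to a product of copies of $\cO$.

A \textit{$p$-adic eigensystem} of $G$ is an element of the support of $M$, for some $E$. Let
$\cX(\cO)$ be the set of those with values in $\cO$.

\begin{lemma}\label{koszul}
Let $N$ be a finitely generated module over a noetherian ring $D$, not necessarily
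commutative. Let $t_1,\dots,t_k$ be commuting endomorphisms of $N$ with $N=\sum_i t_iN$. Then
the Koszul complex $K(t;N)$ is exact.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal $(t_1,\dots,t_k)$ in the polynomial ring $\Z[t_1,\dots,t_k]$. Let
$N'\cong N^m$ be a term of the Koszul complex and $Z\subseteq N'$ its submodule of cycles. The
graded module $\bigoplus_n\mathfrak a^nN'$ is finitely generated over a polynomial ring in $2k$
central variables over $D$, and this ring is noetherian. So the graded submodule
$\bigoplus_n(Z\cap\mathfrak a^nN')$ is finitely generated. This gives
$Z\cap\mathfrak a^{n+1}N'=\mathfrak a(Z\cap\mathfrak a^nN')$ for large $n$. Since
$\mathfrak aN'=N'$, we obtain $Z=\mathfrak aZ$. But $\mathfrak a$ annihilates Koszul homology.
\end{proof}

\begin{prop}\label{classical}
Every cohomological eigensystem is a $p$-adic eigensystem.
\end{prop}

\begin{proof}
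Let $x$ occur in weight $\lambda$ and level $K^pU$. Choose $E$ so large that $V_\lambda$ is
defined over $E$ and that $x$ has values in $E$. We may let $\Delta$ act on $V_\lambda$ through
$G(\Q)$ or through $K_p$. Multiplication with $g_p^{-1}$ identifies the two local systems,
compatibly with $\cH$. By Shapiro's lemma $x$ therefore occurs in the cohomology of
\[
D^\bullet=\Hom_\Lambda(C,V)\ ,\qquad V=V_\lambda\otimes E[K_p/U]\ .
\]
Here $V$ is a $\Lambda$-module because it contains a $K_p$-stable lattice. The same lattice
shows that $x$ has values in $\cO$.

Suppose $M_x=0$. Then $M_E=\mathfrak mM_E$, where the index $E$ denotes extension of scalars
and $\mathfrak m$ is the kernel of $x:\cH_E\to E$. Since $\Lambda_E$ is noetherian, there are
$t_1,\dots,t_k\in\mathfrak m$ with $M_E=\sum_it_iM_E$. By lemma~\ref{koszul}, the Koszul complex
of each $H_i(C_E)$ is exact. Hence the total complex $K(t;C_E)$ is exact. It consists of free
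$\Lambda_E$-modules and is bounded below, so it is contractible. Applying $\Hom(-,V)$, we see
that the spectral sequence
\[
E_2^{ab}=H^a\bigl(t;H^b(D^\bullet)\bigr)
\]
of Koszul cohomology converges to zero.

The spaces $H^b(D^\bullet)$ are finite dimensional. Since $x$ occurs in one of them, there is a
least $b$ for which the $t_i$ have a nonzero common kernel in $H^b(D^\bullet)$. For $b'<b$ all
$E_2^{ab'}$ vanish, because on each joint generalized eigenspace some $t_i$ is invertible. So
the nonzero term $E_2^{0b}$ survives. This is a contradiction.
\end{proof}

\section{Finiteness results}\label{s:finite}

\begin{prop}\label{subset}
Let $N$ and $R$ be as in the definition of the support, and let $I$ be any subset of $R$. There
is a finite subset $I_0\subseteq I$ with the following property. For every $E$ and every
$x:R\to\cO$ in the support of $N$, the sets $x(I)$ and $x(I_0)$ generate the same ideal of
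$\cO$.
\end{prop}

\begin{proof}
As $N$ is noetherian, we can choose $I_0$ with $\sum_{t\in I}tN=\sum_{t\in I_0}tN$. Let
$\mathfrak b\supseteq\mathfrak b_0$ be the ideals generated by $x(I)$ and $x(I_0)$. Passing to
the quotient $N_x$ gives $\mathfrak bN_x=\mathfrak b_0N_x$. If $\mathfrak b\neq\mathfrak b_0$,
then $\mathfrak b\neq0$ and $\mathfrak b_0\subseteq\varpi\mathfrak b$. Since $N_x$ is torsion
free, this implies $N_x=\varpi N_x$, contrary to \eqref{nak}.
\end{proof}

\begin{thm}\label{finite}
Let $G$ be a connected reductive group and $G'$ an inner form of $G$, possibly $G$ itself. Fix
tame levels for both groups. Then there are $t_1,\dots,t_k\in\cH$ such that
\[
\sup_{t\in\cH}|x(t)-y(t)|_p=\max_{1\leq i\leq k}|x(t_i)-y(t_i)|_p
\]
holds for all $p$-adic eigensystems $x$ of $G$ and $y$ of $G'$.
\end{thm}

\begin{proof}
Let $M$ and $M'$ be the completed homologies of the two groups. The completed tensor product
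$N=M\widehat\otimes_{\Z_p}M'$ is finitely generated over $\Z_p[[K_p\times K'_p]]$, and
$R=\cH\otimes\cH$ acts on it. Let $x$ and $y$ have values in $\cO$. Then $N\otimes\cO$ maps onto
$M_x\widehat\otimes_\cO M'_y$. This module is a nonempty product of copies of $\cO$, and $R$
acts on it through $x\otimes y$. Hence $x\otimes y$ is in the support of $N$. Now apply
prop.~\ref{subset} to the set $I=\{t\otimes1-1\otimes t\mid t\in\cH\}$.
\end{proof}

\noindent
\textbf{Remark}.
The proof does not use that $G'$ is an inner form. Let $G'$ be any reductive group, with Hecke
algebra $\cH'$, and let $\eta:\cH'\to\cH\otimes\cO$ be a ring homomorphism, as arises from a
functorial lifting. Taking $I=\{\eta(t)\otimes1-1\otimes t\}$ shows that the relation
$y=x\circ\eta$ is decided by finitely many operators.

\bigskip\noindent
\textit{The metric}.
Define the distance of two distinct $x,y\in\cX(\cO)$ to be $q^{-j}$, where $j$ is maximal with
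$x\equiv y$ modulo $\varpi^j$. Give $\cO^k$ the analogous metric. It has Hausdorff dimension
$k$.

\begin{cor}\label{embed}
Let $t_1,\dots,t_k$ be as in thm.~\ref{finite} for $G'=G$. For every $E$, the map
$x\mapsto(x(t_1),\dots,x(t_k))$ is an isometry of $\cX(\cO)$ onto a compact subset of $\cO^k$.
\end{cor}

\begin{proof}
It remains to show that $\cX(\cO)$ is complete. A Cauchy sequence $x_n$ converges uniformly to
a homomorphism $x:\cH\to\cO$. Let $N$ be the largest quotient of $M\otimes\cO$ on which $\cH$
acts through $x$. For each $j$ and large $n$, it maps onto $M_{x_n}/\varpi^jM_{x_n}$. By
\eqref{nak} the latter is not killed by $\varpi^{j-1}$. So no power of $\varpi$ kills the
finitely generated module $N$. Hence $N$ is not torsion, and $M_x\neq0$.
\end{proof}

\section{Weak liftings and Hecke fields}

We keep the tame levels fixed. The operators $t_i$ of thm.~\ref{finite} involve only a finite
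set $Q$ of primes outside $S$. Together with prop.~\ref{classical} this gives

\begin{cor}\label{weak}
Let $\pi$ and $\pi'$ be cohomological automorphic representations of $G(\A)$ and $G'(\A)$ of
the given tame levels, with arbitrary weights and arbitrary components at $p$. If
$\pi_v\cong\pi'_v$ holds for $v\in Q$, then it holds for all $v\notin S$. If their Hecke
eigenvalues at $Q$ are congruent modulo an ideal of the integers of $\Qpb$, then so are their
Hecke eigenvalues at all $v\notin S$.
\end{cor}

\noindent
So $Q$ plays the role of the saturated sets of \cite[\S3]{RW}, but for all weights
simultaneously.

\bigskip\noindent
\textit{Hecke fields}.
Now let $G'=G$. For a cohomological eigensystem $x$, let $\Q(x)$ be the number field generated
by its values.

\begin{cor}\label{field}
For every cohomological eigensystem $x$ we have $\Q(x)=\Q(x(t_1),\dots,x(t_k))$.
\end{cor}

\begin{proof}
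For an automorphism $\sigma$ of $\C$, the eigensystem $\sigma\circ x$ occurs in the cohomology
of the conjugate coefficient system, at the same level. If $\sigma$ fixes all $x(t_i)$, then
$\sigma\circ x=x$ by thm.~\ref{finite}.
\end{proof}

\begin{cor}\label{shaf}
Fix $K^p$, a weight $\lambda$ and an integer $d$. As the level at $p$ varies arbitrarily, only
finitely many cohomological eigensystems $x$ of weight $\lambda$ satisfy $[\Q(x):\Q]\leq d$.
\end{cor}

\begin{proof}
Transport $t_i$ to a chain map of the complex $F$ of section~\ref{s:homology}. It is given by
finitely many elements of $\Z[\Delta]$. If $x$ occurs at level $K^pU$, then $x(t_i)$ is an
eigenvalue of this map on
\[
\Hom_\Delta\bigl(F,V_\lambda\otimes\C[K_p/U]\bigr)\ .
\]
Here $G(\Q)$ acts on the first factor by matrices with entries in a number field, and $K_p$
acts on the second by permutation matrices. Only finitely many elements of $G(\Q)$ are
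involved, and they do not depend on $U$. So the denominators of the resulting matrix, and the
row sums of the absolute values of each of its conjugates, are bounded independently of $U$.
Hence there are $a\geq1$ and $c$ such that $a\cdot x(t_i)$ is an algebraic integer all of whose
conjugates have absolute value at most $c$. There are only finitely many such integers of
degree at most $d$. By thm.~\ref{finite} the numbers $x(t_i)$ determine $x$.
\end{proof}

\section{The dimension bound for algebraic modular forms}\label{s:amf}

From now on $G$ is nontrivial and $G(\R)$ is compact. Let $b$ be the dimension of a Borel
subgroup of $G_\C$, that is, the rank plus the number of positive roots.

\begin{thm}\label{dim}
For every $E$, the compact metric space $\cX(\cO)$ has Hausdorff dimension at most $b$. More
precisely, it is the union of subsets $\cX_1,\cX_2,\dots$ such that each $\cX_A$ meets only
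$O(j^{c}q^{jb})$ congruence classes modulo $\varpi^j$ as $j\to\infty$. The exponent $c$ does not
depend on $A$.
\end{thm}

\noindent
By cor.~\ref{embed}, $\cX(\cO)$ contains the closure of the classical $\cO$-valued eigensystems
of all weights. The theorem implies that a $p$-adic analytic family of eigensystems has at most
$b$ effective parameters. For a torus the bound is attained by the continuous characters of
the adelic quotient.

The proof plays two facts against each other. Polynomial functions of degree at most $N$ carry
only $O(N^b)$ eigensystems, but they approximate a suitable eigenfunction of any $x$ with an
error that decreases geometrically in $N$.

\bigskip\noindent
\textit{Continuous modular forms}.
The space $X_G$ is a point, and $\cS=G(\Q)\backslash G(\A_\fin)/K^p$ is a union of finitely
many, say $h$, free $K_p$-orbits. The module $M\cong\Lambda^h$ consists of the measures on
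$\cS$. Its continuous $E$-valued dual is the Banach space $\Pi$ of continuous functions
$\cS\to E$. This is an admissible representation of $K_p$, and $\cH\otimes\cO$ acts on it by
operators of norm at most one. For $x\in\cX(\cO)$, a nonzero continuous linear form on $M_x$
shows that the eigenspace $\Pi[x]$ is nonzero.

For an open subgroup $U\subseteq K_p$ and a $U$-module $V$ put
\[
\cM(U,V)=\{f:\cS\to V\mid f(gu)=u^{-1}f(g)\text{ for }u\in U\}\ .
\]
Let $\theta$ be a character of $U$ of finite order. Then $\cM(U,V_\lambda\otimes\theta)$ is a
space of algebraic modular forms \cite{Gross}. As an $\cH$-module over $\C$ it is the sum of the
spaces $(\pi_\fin^{K^p}\otimes\theta)^U$, where $\pi$ runs with multiplicity over the
automorphic representations with $\pi_\infty\cong V_\lambda^\vee$. In particular $\cH$ acts
semisimply on it.

\bigskip\noindent
\textit{Polynomial modular forms}.
Choose an embedding $G_{\Q_p}\subseteq\mathrm{Sl}(r)$ with $K_p\subseteq\mathrm{Sl}(r,\Z_p)$. Let
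$\Pi_N$ be the space of those $f\in\Pi$ for which, for every $g\in\cS$, the function
$u\mapsto f(gu)$ on $K_p$ is a polynomial of degree at most $N$ in the matrix entries of $u$.
It is enough to require this for one $g$ in each orbit. The space $\Pi_N$ is finite
dimensional and stable under $K_p$ and $\cH$.

\begin{lemma}\label{count}
There is a constant $c_0$ such that the image of $\cH\otimes E$ in $\End(\Pi_N)$ has dimension
at most $c_0N^b$ for all $N\geq1$.
\end{lemma}

\begin{proof}
We extend scalars to $\Qpb$. Then $\Pi_N$ is an algebraic representation of $G$, and $K_p$ is
Zariski dense in $G$. Hence
\[
\Pi_N=\bigoplus_\lambda\Hom_{K_p}(V_\lambda,\Pi_N)\otimes V_\lambda\ ,
\]
and $\cH$ acts on the first factors. These are subspaces of $\cM(K_p,V_\lambda^\vee)$, so $\cH$
acts semisimply on them and they have dimension at most $h\dim V_\lambda$. Therefore the image
of the commutative algebra $\cH$ has dimension at most $h\sum_\lambda\dim V_\lambda$.

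Each $\lambda$ that occurs is a sum of at most $N$ weights of the standard representation of
$\mathrm{Sl}(r)$. So there are $O(N^{\mathrm{rank}\,G})$ of them. By Weyl's formula each has
$\dim V_\lambda=O(N^{b-\mathrm{rank}\,G})$.
\end{proof}

For an integer $A\geq1$, let $\cX_A$ be the set of all $x\in\cX(\cO)$ with the following
property:
\begin{equation}\label{XA}
\val(x(t))\geq N/A\quad\text{whenever $N\geq A$ and $t\in\cH\otimes\cO$ annihilates $\Pi_N$.}
\end{equation}

\begin{lemma}\label{union}
Every $x\in\cX(\cO)$ lies in some $\cX_A$.
\end{lemma}

\begin{proof}
The closed subrepresentation $\Pi[x]$ of $\Pi$ is admissible. In an admissible Banach
representation of $K_p$ the locally analytic vectors are dense \cite[thm.~7.1]{ST}. So there is
an $f\in\Pi[x]$ of norm one that is locally analytic on each $K_p$-orbit.

The group $K_p$ is a compact analytic submanifold of $\Z_p^{r^2}$. A locally analytic function
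on $K_p$ extends to a neighbourhood of each point, by using a chart. Passing to a partition
into balls, we can extend it to a locally analytic function on $\Z_p^{r^2}$. The Mahler
coefficients of such a function decrease geometrically in the total degree \cite{Amice}. By
truncating the Mahler series we find $A$, and $f_N\in\Pi_N$ for all $N\geq A$, such that
$\|f-f_N\|\leq|\varpi|^{N/A}$. If $t$ annihilates $\Pi_N$, then
\[
|x(t)|=\|tf\|=\|t(f-f_N)\|\leq|\varpi|^{N/A}\ .\qedhere
\]
\end{proof}

\noindent
\textit{Auxiliary polynomials}.
Fix $A$ and put $n=b+1$. For $j\geq1$ let $\delta=\delta(j)$ be the least integer greater than
$c_0\,n!\,(2Aj)^b$. Thus $\delta=O(j^b)$.

\begin{lemma}\label{aux}
Let $u=(u_1,\dots,u_n)$ be any $n$ elements of $\cH\otimes\cO$.Let $a\in\cO^n$ and $0\leq i\leq j$.
As $x$ runs over the elements of $\cX_A$ with $x(u)\equiv a$ modulo $\varpi^i$, the vector
$x(u)$ takes at most $\delta q^{(j-i)b}$ values modulo $\varpi^j$.
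\end{lemma}

\begin{proof}
Put $N=A(j\delta+1)\leq2Aj\delta$. The polynomials over $E$ in $n$ variables of degree at most
$\delta$ form a space of dimension at least $\delta^{b+1}/n!>c_0N^b$. By lemma~\ref{count} there
is a nonzero $P$ among them such that $P(\varpi^{-i}(u-a))$ annihilates $\Pi_N$. We scale $P$ so
that its coefficients lie in $\cO$ and one of them is a unit. Then
\[
t=\varpi^{i\delta}P\bigl(\varpi^{-i}(u-a)\bigr)
\]
belongs to $\cH\otimes\cO$. For $x$ as in the statement, $z=\varpi^{-i}(x(u)-a)$ lies in
$\cO^n$, and \eqref{XA} gives
\[
\val(P(z))\geq j\delta+1-i\delta>(j-i)\delta\ .
\]
By lemma~\ref{zeros} of the appendix, these $z$ lie in at most $\delta q^{(j-i)b}$ classes
modulo $\varpi^{j-i}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{dim}]
We pass from $n$ operators to all operators by a random projection. Embed $\cX_A$ into $\cO^k$
by the operators $t=(t_1,\dots,t_k)$ of cor.~\ref{embed}. Fix $j$, and let $W$ be the image of
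$\cX_A$ in $(\cO/\varpi^j)^k$. We must bound $\#W$ and may assume $W\neq\emptyset$. For
$0\leq i\leq j$ let $Z_i$ be the largest number of elements of $W$ in one class modulo
$\varpi^i$. Put
\[
z_i=Z_i\,q^{-(j-i)n}\ ,\qquad \sigma_i=z_i+z_{i+1}+\dots+z_j\ .
\]

Let $W_i\subseteq W$ be the part of $W$ in a class modulo $\varpi^i$ with $\#W_i=Z_i$. Choose
an $n\times k$ matrix $\alpha$ over $\cO$ at random with respect to Haar measure. Suppose the
difference of $w,w'\in W_i$ has valuation $l$, where we put $l=j$ for $w=w'$. Then
$\alpha w=\alpha w'$ holds with probability $q^{-(j-l)n}$. For given $w$ and $l$ there are at
most $Z_l$ such $w'$. So for some $\alpha$ there are at most $Z_i\sigma_i$ pairs $(w,w')$ with
$\alpha w=\alpha w'$. By the Cauchy-Schwarz inequality $\#\alpha W_i\geq Z_i/\sigma_i$. On the
other hand lemma~\ref{aux}, applied to $u=\alpha t$, gives $\#\alpha W_i\leq\delta q^{(j-i)b}$.
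Hence
\begin{equation}\label{rec}
Z_i\leq\delta q^{(j-i)b}\sigma_i\ ,\qquad\text{that is}\qquad
z_i\leq\delta q^{-(j-i)}\sigma_i\ .
\end{equation}

Let $m$ be minimal with $q^m\geq2\delta$, and put $i_0=\max(j-m,0)$. For $l\geq i_0$ we have the
trivial bound $z_l\leq q^{mk}$. So $\sigma_{i_0}\leq(m+1)q^{mk}=O(\delta^{k+1})$. For $i<i_0$ put
$\varepsilon_i=\delta q^{-(j-i)}$. The sum of these numbers is at most $1/2$, and \eqref{rec}
gives $(1-\varepsilon_i)\sigma_i\leq\sigma_{i+1}$. Therefore $\sigma_0\leq2\sigma_{i_0}$. Now
\eqref{rec} for $i=0$ yields
\[
\#W=Z_0=O\bigl(\delta^{k+2}q^{jb}\bigr)=O\bigl(j^{b(k+2)}q^{jb}\bigr)\ .
\]
So $\cX_A$ has Hausdorff dimension at most $b$. By lemma~\ref{union} the same holds for the
countable union $\cX(\cO)$.
\end{proof}

\section{Stable types at \texorpdfstring{$p$}{p}}\label{s:types}

This section is local. Let $G'$ be an inner form of $G$ over $\Q_p$, and let $\g$ and $\g'$ be
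the Lie algebras of $G_p$ and $G'_p$. We call an endoscopic datum \textit{proper} if its
element $s$ is not central in $\widehat G$. For each maximal torus $T$ that comes from the
datum, $s$ defines a character $\kappa$ of $\ker(H^1(\Q_p,T)\to H^1(\Q_p,G))$. A function on the
group or on the Lie algebra has transfer zero if and only if its regular $\kappa$-orbital
integrals vanish on all these tori. We call a function \textit{stabilizing} if its transfer to
every proper datum is zero. We use the following facts.

\begin{enumerate}
\item[(i)] The group $G_p$ has elliptic maximal tori, and these transfer to every inner form
\cite[\S10]{Kottwitz}. If $T$ is elliptic and the datum is proper, then $\kappa$ is nontrivial.
Indeed, the dual of the above kernel is a subgroup of
$\pi_0\bigl((\widehat T/Z(\widehat G))^\Gamma\bigr)$ by \cite[\S4.6]{Kottwitz}, where $\Gamma$ is
the Galois group, and $(\widehat T/Z(\widehat G))^\Gamma$ is finite.
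\item[(ii)] Endoscopic transfer exists, on the group and on the Lie algebra. If two functions
on the Lie algebras match, then their Fourier transforms match up to a nonzero constant. This
is due to Waldspurger \cite{Wa97,Wa06}, using the fundamental lemma \cite{Ngo}.
\end{enumerate}

Fourier transforms refer to a character $\psi_0$ of $\Q_p$ with kernel $\Z_p$ and to a
nondegenerate invariant symmetric form $\langle\ ,\ \rangle$ on $\g$. The form is transported to
$\g'$ by the inner twist.

\begin{prop}\label{types}
Let $m\geq1$ and let $U_0$ be an open subgroup of $G_p$. There are a compact open subgroup
$U\subseteq U_0$, a surjective homomorphism $\chi:U\to\Z/p^m$ and functions
$f_p\in C_c^\infty(G_p)$ and $f'_p\in C_c^\infty(G'_p)$ with the following properties.
\begin{enumerate}
\item For every irreducible smooth representation $\pi_p$ we have $\tr\pi_p(f_p)\geq0$. The trace
is positive if $\pi_p|_U$ contains $\psi\circ\chi$ for a nontrivial character $\psi$ of
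$\Z/p^m$.
\item The functions $f_p$ and $f'_p$ are stabilizing.
\item Their transfers to the quasi-split inner form agree up to a nonzero constant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\g_e\subseteq\g$ be the set of regular semisimple elements with elliptic centralizer. It
is open and stable under nonzero scalars. Fix a nonzero $Y_0\in\g_e$ and a lattice $L_1$ in a
complement of $\Q_pY_0$. For large $l$ the lattice $L^*=\Z_pY_0\oplus p^lL_1$ satisfies
\[
Y_0+pL^*=(1+p\Z_p)(Y_0+p^{l+1}L_1)\subseteq\g_e\ .
\]
Let $L$ be the dual lattice. Then $\langle Y_0,L\rangle=\Z_p$, and the compact open set
\[
\Omega=\bigsqcup_{0<a<p^m}\bigl(ap^{-m}Y_0+L^*\bigr)
\]
is contained in $\g_e$.

The map from $\g_e$ to its set of conjugacy classes is a submersion onto a $p$-adic manifold.
So every nonnegative locally constant function of compact support on that manifold is the
orbital integral of a nonnegative function in $C_c^\infty(\g_e)$. The manifold is a finite
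covering of the space of stable classes. The stable orbital integral of $1_\Omega$ is at least
its orbital integral. Hence there is a function $\xi_1\geq0$ in $C_c^\infty(\g_e)$ whose orbital
integral is the difference of the two. The orbital integrals of $\xi=1_\Omega+\xi_1$ are then
constant on stable classes.

By (i) we can also choose $\xi'\in C_c^\infty(\g'_e)$ whose orbital integrals are constant on
stable classes and whose stable orbital integrals are those of $\xi$. Again by (i), $\xi$ and
$\xi'$ are stabilizing. The same statements hold for the dilates $Z\mapsto\xi(p^\nu Z)$ and
$Z\mapsto\xi'(p^\nu Z)$. Let $\phi_\nu$ and $\phi'_\nu$ be the Fourier transforms of these dilates.
By (ii) they are stabilizing, and their transfers to the quasi-split form agree up to a
nonzero constant.

The supports of $\phi_\nu$ and $\phi'_\nu$ shrink to zero as $\nu\to\infty$. On a suitable
neighbourhood of zero that is invariant under stable conjugacy, the exponential map is
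injective and respects conjugacy, stable conjugacy and centralizers. So for large $\nu$ the
functions $f_p=\phi_\nu\circ\log$ and $f'_p=\phi'_\nu\circ\log$ have properties 2 and 3.

The function $\xi$ is a finite linear combination, with positive coefficients, of
characteristic functions of cosets $Z+J^*$ of lattices $J^*$, and the cosets in $\Omega$ are
among them. Let $J$ be the dual of $J^*$. The contribution of $Z+J^*$ to $\phi_\nu$ is a positive
multiple of
\begin{equation}\label{char}
X\longmapsto 1_{p^\nu J}(X)\,\psi_0\bigl(p^{-\nu}\langle Z,X\rangle\bigr)\ .
\end{equation}
By the Campbell-Hausdorff formula there is a constant $c_1$ such that, for large $\nu$, the set
$\exp(p^\nu J)$ is a group and
\[
\log(\exp X\exp X')\in X+X'+p^{2\nu-c_1}J\qquad\text{for }X,X'\in p^\nu J\ .
\]
So for large $\nu$ each of the finitely many functions \eqref{char} defines a character of
$\exp(p^\nu J)$. Thus $f_p$ is a positive combination of idempotents, and its traces are
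nonnegative.

Finally put $U=\exp(p^\nu L)$ and $\chi(\exp X)=p^{-\nu}\langle Y_0,X\rangle$ modulo $p^m$. For
large $\nu$ we have $U\subseteq U_0$, and $\chi$ is a surjective homomorphism. The cosets in
$\Omega$ give precisely the characters $\psi\circ\chi$ with $\psi\neq1$. This set of characters
is stable under inversion, so property 1 follows.
\end{proof}

\section{Inner liftings and comparison of trace formulas}\label{s:lift}

Recall that $G(\R)$ is compact. Hence every inner form $G'$ has discrete series at the real
place. We call a discrete series representation \textit{regular} if it has the infinitesimal
character of some $V_\lambda$ with $\lambda$ regular.

\begin{thm}\label{lift}
Let $G'$ be an inner form of $G$. Assume that at each prime $v\neq p$ either the inner twist is
trivial or $G'_v$ is quasi-split. Then there is a tame level $K'^p$ of $G'$ with the following
property. Let $\pi'_\infty$ be any regular discrete series representation of $G'(\R)$. Let
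$\Sigma$ be the set of eigensystems of cuspidal representations of $G'(\A)$ with archimedean
component $\pi'_\infty$ and a nonzero $K'^p$-fixed vector. Then for every $x\in\cX(\cO)$ and
every $m\geq1$ there is a finite subset $\Sigma_m\subseteq\Sigma$ such that $x$ modulo $p^m$
factors through the image of
\[
\cH\otimes\cO\longrightarrow\prod_{y\in\Sigma_m}\Qpb\ .
\]
If the inner twist is trivial at all primes $v\neq p$, one can take $K'^p=K^p$.
\end{thm}

\noindent
The quasi-split inner form $H$ always satisfies the assumption. There is no condition on $G'$
at $p$ or at $\infty$. The eigensystem $x$ may come from an algebraic modular form of any
weight, and it may be endoscopic or CAP.

\bigskip\noindent
\textit{The stable trace formula}.
We use Arthur's stabilization \cite{Ar03} of the discrete part of the trace formula. For every
inner form $G'$ of $H$ it states that
\[
I^{G'}_\disc(f')=\sum_{\mathfrak e}\iota(G',\mathfrak e)\,S^{\mathfrak e}_\disc(f'^{\mathfrak e})\ .
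\]
The sum runs over the elliptic endoscopic data, and $S^{\mathfrak e}_\disc$ is a stable
distribution. The datum $H$ itself has a nonzero coefficient, and its distribution $S^H_\disc$
does not depend on $G'$. We only need the part with a fixed infinitesimal character. The
stabilization rests on the weighted fundamental lemma, proved in \cite{CL} for split groups and
in the preprint \cite{HD} in general. Only the present section depends on it.

\begin{proof}[Proof of theorem~\ref{lift}]
For $v\in S$ with $v\neq p$ put $f_v=1_{K_v}$. Let $f'_v=f_v$ if the inner twist is trivial at
$v$. Otherwise let $f'_v$ be a transfer of $f_v$ to the quasi-split group $G'_v$. Choose $K'_v$
such that $f'_v$ is $K'_v$-biinvariant, with $K'_v=K_v$ in the first case. This defines $K'^p$.

Let $V$ be the irreducible algebraic representation whose dual has the infinitesimal character
of $\pi'_\infty$. We may enlarge $E$, so that $V$ has a model over $E$ with a $K_p$-stable
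lattice $V^\circ$.

\medskip\noindent
\textit{Congruences}.
Choose $\varphi\in\Pi[x]$ of norm one. Let $U_0\subseteq K_p$ be an open subgroup that fixes
$\varphi$ modulo $p^m$ and acts trivially on $V^\circ/p^m$. Take $U,\chi,f_p,f'_p$ from
prop.~\ref{types}. Following \cite{FS}, put
\[
R_m=\cO[T]/(1+T+\dots+T^{p^m-1})
\]
and let $u\in U$ act on $R_m$ by $T^{\chi(u)}$. Then $R_m/(T-1)=\cO/p^m$. Since $U$ acts freely on
$\cS$, the module $\cM=\cM(U,V^\circ\otimes R_m)$ is free over $R_m$, and
\[
\cM/(T-1)=\cM(U,\cO/p^m)\otimes V^\circ\ ,\qquad
\cM\otimes_\cO\Qpb=\bigoplus_{\psi\neq1}\cM\bigl(U,V\otimes(\psi\circ\chi)\bigr)\ .
\]
Let $\Sigma_m$ be the finite set of eigensystems in the last space, on which $\cH$ acts
semisimply. If $t\in\cH\otimes\cO$ satisfies $y(t)=0$ for all $y\in\Sigma_m$, then $t$
annihilates $\cM$. So it annihilates $\varphi$ modulo $p^m$, and $x(t)\equiv0$ modulo $p^m$. It
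remains to show $\Sigma_m\subseteq\Sigma$.

\medskip\noindent
\textit{Comparison}.
Let $f_\infty$ and $f'_\infty$ be pseudo-coefficients \cite{CD} of $V^\vee$ and $\pi'_\infty$.
Their transfers to $H(\R)$ agree up to a nonzero constant \cite{Shelstad}. For
$t\in\cH\otimes\C$ put
\[
f=f_\infty\cdot\prod_{v\in S}f_v\cdot t\ ,\qquad f'=f'_\infty\cdot\prod_{v\in S}f'_v\cdot t\ .
\]
As $f_p$ and $f'_p$ are stabilizing, only the datum $H$ contributes to the stable trace
formulas for $f$ and $f'$. Hence
\begin{equation}\label{compare}
I^G_\disc(f)=c\cdot I^{G'}_\disc(f')
\end{equation}
with a nonzero constant $c$ that does not depend on $t$.

Since $G$ is anisotropic, the left side is the trace of $f$ on $L^2(G(\Q)\backslash G(\A))$. It
is a finite sum $\sum_ya_y\,y(t)$ over distinct eigensystems. By property 1 of
prop.~\ref{types}, every automorphic representation makes a nonnegative contribution to $a_y$,
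and $a_y>0$ holds for $y\in\Sigma_m$.

On the right side only representations with the infinitesimal character of $\pi'_\infty$
contribute. This character is regular, so the terms from proper Levi subgroups vanish
\cite[\S3]{Ar89}. An irreducible unitary representation with this infinitesimal character is
cohomological \cite{SR}, and it belongs to the discrete series because the highest weight is
regular \cite{VZ}. So the trace of $f'_\infty$ on it is zero unless it is $\pi'_\infty$. A
representation in the discrete spectrum with tempered archimedean component is cuspidal
\cite{Wallach}. Therefore the right side of \eqref{compare} is a finite linear combination of
elements of $\Sigma$. Linear independence of characters of $\cH$ gives
$\Sigma_m\subseteq\Sigma$.
\end{proof}

\begin{cor}
In the situation of thm.~\ref{lift}, every $p$-adic eigensystem of $G$ is congruent to an
element of $\Sigma$ modulo the maximal ideal of the integers of $\Qpb$.
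\end{cor}

\begin{proof}
The kernel of $x$ modulo $\varpi$ is a maximal ideal of $\cH\otimes\cO$. It contains the
intersection of the kernels of the $y\in\Sigma_1$, hence one of these kernels. The image of
this $y$ is a local ring, and its residue map is the reduction of $x$.
\end{proof}

\noindent
If $G'(\R)$ has holomorphic discrete series, we may choose $\pi'_\infty$ among them. Then every
algebraic modular form on $G$ is congruent to a holomorphic cusp form on $G'$.

Let $\mathbb T(G)$ be the separated completion of $\cH\otimes\Z_p$ for the coarsest topology
that makes all cohomological eigensystems of $G$ of tame level $K^p$ continuous. This is the
completed Hecke algebra of $G$.

\begin{cor}
Suppose that $G'(\R)$ is also compact and that the inner twist is trivial at all primes
$v\neq p$. Then the identity of $\cH$ extends to an isomorphism
$\mathbb T(G)\cong\mathbb T(G')$.
\end{cor}

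\begin{proof}
By prop.~\ref{classical} and thm.~\ref{lift}, every cohomological eigensystem of $G$ is
continuous for the topology defined by $G'$. By symmetry the two topologies coincide.
\end{proof}

\section{Appendix on small values of polynomials}

We use the Schwartz-Zippel inequality with multiplicities \cite{DKSS}. For a nonzero polynomial
of degree $d$ in $n$ variables over $\mathbb F_q$, it states that the sum of the orders of
vanishing at the points of $\mathbb F_q^n$ is at most $dq^{n-1}$. We call a polynomial over $\cO$
\textit{primitive} if it is nonzero modulo $\varpi$.

\begin{lemma}\label{zeros}
Let $P$ be a primitive polynomial in $n$ variables of degree at most $\delta$, and let
$m\geq0$. The set $\{z\in\cO^n\mid\val(P(z))>m\delta\}$ meets at most $\delta q^{m(n-1)}$ classes
modulo $\varpi^m$.
\end{lemma}

\begin{proof}
For a class $\beta=a+\varpi^m\cO^n$ write
\[
P(a+\varpi^mZ)=\varpi^{w(\beta)}P_\beta(Z)
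\]
with $P_\beta$ primitive, and let $d(\beta)\leq\delta$ be the degree of $P_\beta$ modulo $\varpi$.
The numbers $w(\beta)$ and $d(\beta)$ do not depend on $a$.

The classes $\beta'\subseteq\beta$ modulo $\varpi^{m+1}$ correspond to the points $\bar z$ of
$\mathbb F_q^n$. Let $\mu\leq d(\beta)$ be the order of vanishing at $\bar z$ of the reduction of
$P_\beta$. For a lift $z$ of $\bar z$ expand
\[
P_\beta(z+\varpi Z)=\sum_\gamma c_\gamma\,\varpi^{|\gamma|}Z^\gamma\ ,\qquad c_\gamma\in\cO\ .
\]
Some $c_\gamma$ with $|\gamma|=\mu$ is a unit, and all terms with $|\gamma|>\mu$ are divisible by
$\varpi^{\mu+1}$. Hence $w(\beta')\leq w(\beta)+\mu$ and $d(\beta')\leq\mu$. The Schwartz-Zippel
inequality now gives $\sum_{\beta'\subseteq\beta}d(\beta')\leq q^{n-1}d(\beta)$.

By induction on $m$, the classes modulo $\varpi^m$ satisfy
\[
w(\beta)\leq m\delta\ ,\qquad\sum_\beta d(\beta)\leq\delta q^{m(n-1)}\ .
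\]
If $d(\beta)=0$, then $\val(P)$ is equal to $w(\beta)\leq m\delta$ on all of $\beta$. So the set in
question only meets classes with $d(\beta)\geq1$.
\end{proof}

\end{document}
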